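\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\DM}{\mathcal{DM}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\title{\textsc{The motivic Serre spectral sequence via a twisted tensor product}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Tanania's theorem that a map of bisimplicial schemes with motivically cellular fiber has a Serre-type spectral sequence in motivic cohomology. We model the motive of the total space by the tensor product of base and fiber, with differential twisted by a strictly triangular matrix, and take the spectral sequence of the evident filtration. The construction takes place over the base field. It also yields functoriality and the multiplicative structure.
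\end{abstract}

\section{Introduction}

In topology, a theorem of Brown \cite{brown} describes the chains on the total space of a fibration as a tensor product of base and fiber with a twisted differential. Filtering such a model by the degree in the homology of the fiber is one way to obtain the Serre spectral sequence (see for instance \cite{igusa}).

A motivic counterpart of this spectral sequence was found by Tanania \cite[Theorem 5.11]{tanania}. It computes the motivic cohomology of the total space of a map $X\to Y$ of bisimplicial schemes from that of the base, when the motive of the fiber is a sum of Tate motives. It extends the Gysin sequence of Smirnov and Vishik \cite{sv}, and it is applied in \cite{tanania} to $BPGL_n$ and to Severi--Brauer varieties.

As far as we know, the original proof is the only one available. It first extends Voevodsky's motives over a simplicial scheme \cite{vsimp} to bisimplicial bases, together with a filtration of coherent motives taken from \cite{sv}. This filtration is used to descend the morphisms of a Postnikov system one at a time, and convergence is deduced from a theorem of Boardman. Since the Postnikov system lives in a triangulated category, the Leibniz rule \cite[Theorem 6.13]{tanania} then requires ten further lemmas and propositions leading to a pairing of Cartan--Eilenberg systems.

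In this paper, we show that Brown's point of view makes all these steps unnecessary. Let $C(Y)$ be the complex of chains on $Y$, and let $P=\bigoplus_j P^j$ be a complex representing the motive of the fiber. By one induction on the skeleta of $Y$ we solve the equations
$$d\theta+\theta^2=0,\qquad d\phi+\theta\phi=0,$$
with $\theta$ a strictly triangular matrix of cochains on $Y$. The first equation says that $d+\theta$ is a differential on $C(Y)\otimes P$. The second gives a chain map from $C(X)$ to this twisted complex, and the map is a motivic equivalence. Because $\theta$ is strictly triangular, the twisted complex is filtered with untwisted quotients $C(Y)\otimes P^j$. In each motivic weight only finitely many quotients contribute, so convergence is automatic. The Leibniz rule is inherited from a pairing of filtered complexes.

The ingredients have a history. The inductive solution of the equation for $\theta$ is the method of Brown and of Toledo and Tong \cite{tt}, and Lemma \ref{approx} adapts a familiar argument on filtered derived categories \cite[Section 3.1]{bbd}. The order on bidegrees is Tanania's, and the vanishing in Lemma \ref{van} also underlies \cite{vsimp}, \cite{sv} and \cite{tanania}. What we add is the observation that this vanishing lets one choose the twisting cochain strictly triangular. No result of \cite{sv} or \cite{tanania} is used. Motives over a simplicial base appear only in Remark \ref{dictionary}, to read a hypothesis that \cite{tanania} states in that language.

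\medskip
\textbf{Outline.} Section 2 lists the notation. Section 3 collects the facts on filtered complexes that we need, and Section 4 those on motives over a field. The spectral sequence is constructed in Section 5 (see Theorem \ref{main}). Section 6 treats its functoriality and its products (see Theorem \ref{mult}).

\section{Notation}

\begin{center}
\begin{tabular}{c|l}
$k$, $R$ & a perfect field and a commutative unital ring\\
$X$, $Y$ & smooth bisimplicial schemes over $k$\\
$Y_n$ & the simplicial scheme $Y_{n,\bullet}$\\
$\partial_0$, $\partial_1$ & the face maps $Y_1\to Y_0$\\
$v_n$ & the last vertex map $Y_n\to Y_0$, so that $v_1=\partial_0$\\
$\DM$ & unbounded effective motives over $k$ with $R$-coefficients\\
$T$, $[-,-]$ & the unit object and the morphism groups of $\DM$\\
$H^{p,q}(Y,R)$ & $[M(Y),T(q)[p]]$ if $q\geq0$, and $0$ if $q<0$\\
$\Hom(K,L)$ & the complex of graded maps between two complexes
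\end{tabular}
\end{center}

Complexes are graded cohomologically, and signs follow the Koszul rule. Infinite disjoint unions of smooth schemes are allowed. A map of schemes and the maps it induces on chains and on motives are denoted by the same symbol.

\section{Some general facts about filtered complexes}\label{filt}

\begin{lem}\label{complete}
Let $K=F^0\supset F^1\supset\cdots$ be a filtered complex of $R$-modules which is complete, i.e. $K=\varprojlim K/F^n$. If $H^m(\gr^nK)=0$ for all $n$, then $H^m(K)=0$. A filtered map between such complexes is a quasi-isomorphism if it is one on each $\gr^n$.
\end{lem}
\begin{proof}
A cocycle of degree $m$ in $F^n$ can be moved into $F^{n+1}$ by subtracting $db_n$ for some $b_n\in F^n$. Starting from $n=0$, we find that every cocycle of degree $m$ has the form $d(\sum_n b_n)$. For the second claim, apply the first to the cone.
\end{proof}

An increasing filtration $0=G_{-1}\subset G_0\subset G_1\subset\cdots$ of a complex $K$ has the classical spectral sequence
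$$E_r^s=Z_r^s/(Z_{r-1}^{s-1}+dZ_{r-1}^{s+r-1}),\qquad Z_r^s=\{f\in G_s: df\in G_{s-r}\}.$$
Here $E_1^s=H^*(G_s/G_{s-1})$, and $d_r:E_r^s\to E_r^{s-r}$ is induced by $d$. A chain map $K\otimes K'\to K''$ sending $G_s\otimes G_t$ into $G_{s+t}$ induces pairings of all pages, and these satisfy the Leibniz rule because $d$ does.

Suppose that $K/G_s$ is acyclic for all $s\geq l$. Then $G_l\subset K$ induces isomorphisms on cohomology and on $E_1$. So the spectral sequence is that of a finite filtration, and it converges strongly to $H^*(K)$.

\section{Chains on a bisimplicial scheme}\label{chains}

We represent motives by complexes of presheaves of $R$-modules with transfers on smooth $k$-schemes of finite type. A complex is \emph{semi-free} if it is a union of subcomplexes $0=K_0\subset K_1\subset\cdots$ whose successive quotients are sums of shifts of representable presheaves $R_{tr}(U)$. It is \emph{local} if it sends the projections $U\times\mathbb{A}^1\to U$ to quasi-isomorphisms and elementary Nisnevich squares to homotopy cartesian squares. We use the following standard properties of $\DM$ (see \cite{bv} and \cite[Section 11.1]{cd}).
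\begin{itemize}
\item Every motive has a model which is both semi-free and local. Both properties pass to direct sums. Tensor products of semi-free complexes are semi-free and compute the tensor product of motives.
\item If $K$ is semi-free and $L$ is local, then $H^m\Hom(K,L)=[K,L[m]]$.
\item For $U$ smooth of finite type, the motives $M(U)(q)$ are compact, and $H^{*,0}(U,R)$ is $R^{\pi_0(U)}$ placed in degree $0$.
\item $\DM^-_{eff}(k,R)$ is a full subcategory of $\DM$. The Tate twist is fully faithful on it, by the cancellation theorem \cite{vcanc}.
\end{itemize}

Following \cite{tanania}, we order bidegrees lexicographically: $(q')[p']\prec(q)[p]$ means that $q'<q$, or that $q'=q$ and $p'<p$.

\begin{lem}\label{van}
Let $K$ be a complex of sums of representable presheaves, concentrated in degrees $\leq 0$. Let $Q$ and $Q'$ be arbitrary sums of copies of $T(q)[p]$ and of $T(q')[p']$ respectively, where $(q')[p']\prec(q)[p]$. Then $[K\otimes Q,Q']=0$.
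\end{lem}
\begin{proof}
Take semi-free local models, and filter $\Hom(K\otimes Q,Q')$ by the degree in $K$. By Lemma \ref{complete}, it suffices to show that $[M(U)(q)[p+n],Q']=0$ for $n\geq0$ and $U$ of finite type. By compactness we may take $Q'=T(q')[p']$, and by cancellation $q'=0$. If $q=0$, the group is $H^{p'-p-n,0}(U,R)$, which vanishes since $p'<p$. If $q>0$, it is a summand of the cokernel of the isomorphism $H^{*,0}(U\times\Gm^{q-1},R)\to H^{*,0}(U\times\Gm^q,R)$.
\end{proof}

For a simplicial or bisimplicial smooth scheme $Y$, let $C(Y)$ be the total complex of $R_{tr}(Y)$. It is a semi-free model of $M(Y)$. The Alexander--Whitney formula, applied in each simplicial direction, makes it a dg coalgebra with comultiplication $\Delta$ and counit $\epsilon$. The shuffle map $\nabla:C(Y)\otimes C(Y')\to C(Y\times Y')$ is a natural homotopy equivalence by the Eilenberg--Zilber theorem, and under it $\Delta$ represents the diagonal. A map $\pi:X\to Y$ makes $C(X)$ a left $C(Y)$-comodule, with coaction $(\pi\otimes1)\Delta$.

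For bisimplicial $Y$, we have $C(Y)=\bigoplus_n C(Y_n)[n]$ as a graded presheaf. We call $n$ the \emph{skeletal degree}. It is preserved by $\Delta$, and the differential does not raise it. Skeletal degrees add in tensor products, and a complex of coefficients $P$ is placed in skeletal degree $0$. For a complex $Z$ with such a grading, let $Z_{(n)}$ be the subquotient of skeletal degree $n$. The maps vanishing in skeletal degrees $<n$ form a complete filtration $F^n$ of $\Hom(Z,P)$, with
$$\gr^n\Hom(Z,P)=\Hom(Z_{(n)},P).$$

Now let $Z$ be a left dg comodule over $C=C(Y)$ whose coaction $\rho$ preserves the skeletal degree. The assignment
$$f\longmapsto\hat f=(1\otimes f)\rho$$
identifies $\Hom(Z,P)$ with the complex of colinear maps $Z\to C\otimes P$; its inverse is composition with $\epsilon\otimes1$. Composition of colinear maps therefore makes $\Hom(C\otimes P,P)$ a dg algebra and $\Hom(Z,P)$ a left dg module over it, with $uf=u\circ\hat f$. If $f\in F^n$, then $\hat f$ lowers the skeletal degree by at least $n$. Hence $F^m\cdot F^n\subset F^{m+n}$.

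\section{A twisted tensor product and its spectral sequence}

Fix bidegrees $(q_0)[p_0]\prec(q_1)[p_1]\prec\cdots$ with $q_j\geq0$, and sets $I_j$ which may be empty or infinite. Choose a semi-free local model $P^j$ of $T^j=\bigoplus_{I_j}T(q_j)[p_j]$, and put $P=\bigoplus_jP^j$. We write $P^{\geq j}$ and $P^{>j}$ for the evident partial sums. Let $\pi:X\to Y$ be a map of smooth bisimplicial schemes.

\begin{dfn}\label{frame}
A morphism $e:M(X_0)\to P$ in $\DM$ is a \emph{frame} for $\pi$ if
$$\Phi_n=(\pi_n\otimes ev_n)\Delta:M(X_n)\longrightarrow M(Y_n)\otimes P$$
is an isomorphism for all $n$. Its \emph{monodromy} is
$$\omega=e\partial_1\Phi_1^{-1}:M(Y_1)\otimes P\longrightarrow P.$$
The components $\omega_{lj}:M(Y_1)\otimes P^j\to P^l$ vanish for $l<j$ by Lemma \ref{van}. The frame is \emph{unipotent} if $\omega_{jj}=\epsilon\otimes1$ for all $j$.
\end{dfn}

\begin{rem}\label{dictionary}
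The hypotheses of \cite[Theorem 5.11]{tanania} provide a unipotent frame. There, $\pi$ is smooth and \emph{coherent}, meaning that $X_n=Y_n\times_{Y_i}X_i$ for every simplicial map $[i]\to[n]$, and it satisfies three conditions:
\begin{enumerate}
\item[1)] $X_0\cong Y_0\times A$ over $Y_0$, for a smooth simplicial scheme $A$;
\item[2)] the diagonal entries $\omega_j$ of the transition automorphism are trivial;
\item[3)] $M(A)\cong\bigoplus_jT^j$.
\end{enumerate}
Let $e$ be induced by the projection $pr_A:X_0\to A$. By coherence, $(\pi_n,pr_Av_n):X_n\to Y_n\times A$ is an isomorphism, and $\Phi_n$ is its motive. So $e$ is a frame.

Condition 2) says precisely that $e$ is unipotent. Indeed, by the adjunction and the projection formula of \cite{vsimp}, an endomorphism of $P$ over a simplicial scheme $S$ is a morphism $M(S)\otimes P\to P$ over $k$. The two face maps give two identifications of the relative motive of $X_1\to Y_1$ with $P$, adjoint to $e\partial_0$ and $e\partial_1$. The automorphism comparing them is adjoint to $\omega$. The transition automorphism of \cite[Definition 5.6]{tanania} is this one up to inversion and conjugation. Neither operation affects triviality of the diagonal, as all the matrices involved are triangular.

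One may also read 2) with respect to another identification over $Y_0$, differing from the first by an automorphism $u$ of $P$ over $Y_0$. In that case let $e$ be the adjoint of the new identification. It is still a frame, since $\Phi_n$ changes by the automorphism induced by $v_n^*u$, and the previous paragraph applies unchanged.
\end{rem}

From now on $e$ is a unipotent frame and $C=C(Y)$. Consider the dg algebra $\cE$, its strictly triangular part $\cU$, and the left $\cE$-module $\cM$ given by
\begin{gather*}
\cE=\Hom(C\otimes P,P),\qquad \cM=\Hom(C(X),P),\\
\cU=\{u\in\cE: u(C\otimes P^j)\subset P^{>j}\text{ for all }j\}.
\end{gather*}
The subcomplex $\cU$ is complete and closed under products, and
$$\cE/\cU=\prod_{l\leq j}\Hom(C\otimes P^j,P^l).$$

Represent $e$ by a chain map $C(X_0)\to P$, and extend it by zero to an element $\phi_0\in\cM$. In the Alexander--Whitney formula, the back $0$-face of a simplex is its last vertex. Hence the map $C(X)_{(n)}\to C_{(n)}\otimes P$ induced by $\hat\phi_0$ represents the isomorphism $\Phi_n[n]$.

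\begin{prop}\label{twist}
There exist $\theta\in F^1\cU$ of degree $1$ and $\phi\in\phi_0+F^1\cM$ of degree $0$ such that
$$d\theta+\theta^2=0,\qquad d\phi+\theta\phi=0.$$
\end{prop}
\begin{proof}
Let $D_n$ be the cone of the map $\gr^n\cU\to\gr^n\cM$, $u\mapsto u\phi_0$. Its differential is $(\alpha,\beta)\mapsto(-d\alpha,d\beta+\alpha\phi_0)$. Since $\Phi_n$ is an isomorphism and $P$ is local, the map $u\mapsto u\phi_0$ is a quasi-isomorphism $\gr^n\cE\to\gr^n\cM$. So $D_n$ is quasi-isomorphic to $\gr^n(\cE/\cU)$, and
\begin{equation}\label{obstruction}
H^1(D_n)\cong\prod_{l\leq j}\big[M(Y_n)\otimes P^j,\,P^l[1-n]\big].
\end{equation}

Suppose that, for some $n\geq1$, we have $\theta\in F^1\cU$ and $\phi\in\phi_0+F^1\cM$ whose errors
$$\kappa=d\theta+\theta^2,\qquad\sigma=d\phi+\theta\phi$$
lie in $F^n$. For $n=1$ we take $\theta=0$ and $\phi=\phi_0$. Differentiating gives
$$d\kappa=\kappa\theta-\theta\kappa,\qquad d\sigma=\kappa\phi-\theta\sigma.$$
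Modulo $F^{n+1}$ these read $d\kappa\equiv0$ and $d\sigma\equiv\kappa\phi_0$. Thus $(-\kappa,\sigma)$ is a cocycle of degree $1$ in $D_n$.

This cocycle is a coboundary. For $n\geq2$, the group (\ref{obstruction}) is zero by Lemma \ref{van}. For $n=1$ we have $\kappa=0$, while $\sigma=d\phi_0$ represents, up to sign,
$$e\partial_1-e\partial_0=(\omega-\epsilon\otimes1)\Phi_1.$$
So the class in (\ref{obstruction}) consists, up to sign, of the components of $\omega-\epsilon\otimes1$ with $l\leq j$. These vanish because $e$ is unipotent.

Hence there are $\alpha\in F^n\cU$ and $\beta\in F^n\cM$ with $\kappa\equiv d\alpha$ and $\sigma\equiv d\beta+\alpha\phi_0$ modulo $F^{n+1}$. The errors of the pair $(\theta-\alpha,\phi-\beta)$ are
$$\kappa-d\alpha-\theta\alpha-\alpha\theta+\alpha^2,\qquad \sigma-d\beta-\alpha\phi-\theta\beta+\alpha\beta,$$
and both lie in $F^{n+1}$. By completeness, the successive corrections converge to a solution.
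\end{proof}

We can now prove the main theorem. By Remark \ref{dictionary}, it contains \cite[Theorem 5.11]{tanania}.

\begin{thm}\label{main}
Let $\pi:X\to Y$ be a map of smooth bisimplicial schemes with a unipotent frame. There is a spectral sequence of left $H^{**}(Y,R)$-modules with
$$E_1^{p,q,s}=\prod_{I_s}H^{p-p_s,q-q_s}(Y,R),\qquad d_r:E_r^{p,q,s}\to E_r^{p+1,q,s-r}.$$
If every bidegree $(q)[p]$ satisfies $(q)[p]\prec(q_l)[p_l]$ for some $l$, then it converges strongly to $H^{p,q}(X,R)$.
\end{thm}
\begin{proof}
Take $\theta$ and $\phi$ from Proposition \ref{twist}. The two equations say that
$$N=(C\otimes P,\ d+\hat\theta)$$
is a dg comodule over $C$, and that $\hat\phi:C(X)\to N$ is a colinear chain map. Let $L(q)$ be a semi-free local model of $T(q)$, and put $K(q)=\Hom(N,L(q))$. Since $\theta$ and $\phi-\phi_0$ lie in $F^1$, the map induced by $\hat\phi$ in skeletal degree $n$ represents $\Phi_n[n]$. Lemma \ref{complete} therefore gives
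$$H^p(K(q))\cong H^{p,q}(X,R).$$

Since $\theta\in\cU$, the $N^s=C\otimes P^{\geq s}$ are subcomplexes of $N$, and $N^s/N^{s+1}$ is the ordinary tensor product $C\otimes P^s$. Filter $K(q)$ by $G_s=\Hom(N/N^{s+1},L(q))$. The resulting spectral sequence has
$$E_1^{p,q,s}=[M(Y)\otimes T^s,T(q)[p]]=\prod_{I_s}H^{p-p_s,q-q_s}(Y,R),$$
by cancellation if $q_s\leq q$, and by Lemma \ref{van} otherwise.

The last hypothesis implies that $q_s>q$ for all large $s$. For such $s$, the complex $K(q)/G_{s-1}=\Hom(N^s,L(q))$ has skeletal quotients $\Hom(C_{(n)}\otimes P^{\geq s},L(q))$, so it is acyclic by Lemmas \ref{van} and \ref{complete}. As noted in Section \ref{filt}, this gives strong convergence.

Finally, choose chain maps $\mu:L(q')\otimes L(q)\to L(q'+q)$ representing the products of Tate motives. A cocycle $y\in\Hom(C,L(q'))$ defines a filtered map $K(q)\to K(q'+q)$, $f\mapsto\mu(y\otimes f)\rho$, which commutes with the differentials in the graded sense. On $E_1$ and on the abutment it is multiplication by the class of $y$. This gives the module structure.
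\end{proof}

\begin{rem}
The $N^s$ form a Postnikov system for $M(X)$ in $\DM$ with slices $M(Y)\otimes T^s$. We do not need to lift it to motives over $Y$, and we make no comparison with the relative Postnikov system of \cite{tanania}. The first differential can be read off directly: the entry $\theta_{s,s-1}$ is a cocycle, and $d_1$ is right multiplication by it, up to sign.
\end{rem}

\section{Functoriality and the multiplicative structure}

Both properties follow from one lemma, which says that colinear maps between twisted tensor products can be made to preserve the filtrations.

\begin{dfn}
The indexing of the bidegrees is \emph{additive} if $(q_{s+t})[p_{s+t}]=(q_s+q_t)[p_s+p_t]$ whenever $I_s$ and $I_t$ are non-empty.
\end{dfn}

The maximal collinear indexing $(q_j)[p_j]=(jq)[jp]$ assumed in \cite[Theorem 6.13]{tanania} is additive.

Let $\pi':X'\to Y'$ be a second map with a unipotent frame, for the same bidegrees but possibly different sets $I'_j$. Denote the objects attached to it by $C'$, $P'$, $e'$, $\theta'$, $\phi'$ and $N'$. Let $m$ be $1$ or $2$, and assume that the indexing is additive if $m=2$. Put
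$$B=C^{\otimes m},\quad Z=C(X)^{\otimes m},\quad Q=P^{\otimes m},\quad W=N^{\otimes m},\quad\psi=\hat\phi^{\otimes m}:Z\to W.$$
Grade $Q$ by the total index, so that $Q^j$ represents a sum of copies of $T(q_j)[p_j]$. Then $W$ is $B\otimes Q$ with a twisting term that lowers the skeletal degree and raises $j$. It is filtered by the subcomplexes $W^j=B\otimes Q^{\geq j}$. The map $\psi$ induces an isomorphism of motives in each skeletal degree.

\begin{lem}\label{approx}
Let $b:B\to C'$ be a map of dg coalgebras and $z:Z\to C(X')$ a chain map colinear along $b$, both preserving the skeletal degree.
\begin{enumerate}
\item[1)] There is a filtered colinear chain map $w:W\to N'$ such that $w\psi$ is colinearly homotopic to $\hat\phi'z$. It is unique up to filtered homotopy.
\item[2)] Suppose that $e'z=\lambda e^{\otimes m}$ on $M(X_0)^{\otimes m}$ for some $\lambda:Q\to P'$ in $\DM$. Then the map $B\otimes Q^j\to C'\otimes P'^j$ induced by $w$ represents $b\otimes\lambda_{jj}$.
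\end{enumerate}
\end{lem}
\begin{proof}
1) Consider the following maps between complexes of $C'$-colinear maps, the first being the inclusion of the filtered ones:
$$\Hom^{\mathrm{fil}}_{C'}(W,N')\longrightarrow\Hom_{C'}(W,N')\xrightarrow{\ \psi^*\ }\Hom_{C'}(Z,N').$$
Through $f\mapsto\hat f$, all three complexes carry complete skeletal filtrations, and the twisting terms vanish on the graded pieces. So $\psi^*$ is a quasi-isomorphism by Lemma \ref{complete}. The cokernel of the inclusion is complete, with graded pieces $\prod_{l<j}\Hom(B_{(n)}\otimes Q^j,P'^l)$. By Lemmas \ref{van} and \ref{complete}, it has no cohomology in degrees $\leq0$. Hence the composite is bijective on $H^0$, which is the claim.

2) Write $w=\hat f$. The map in question is $\widehat{f_{jj}}$, so it suffices to show that $f_{jj}=\epsilon\otimes\lambda_{jj}$ in $\DM$. In skeletal degree $0$ there is no twisting, and there we have
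$$f\psi=e'z=\lambda e^{\otimes m}=(\epsilon\otimes\lambda)\psi$$
in $\DM$. Thus $f=\epsilon\otimes\lambda$ on $B_{(0)}\otimes Q$, and $f_{jj}-\epsilon\otimes\lambda_{jj}$ factors through $(B/B_{(0)})\otimes Q^j$. Since $B/B_{(0)}$ lies in degrees $\leq-1$, this difference is zero by Lemma \ref{van}.
\end{proof}

\begin{cor}
Maps $p_X:X\to X'$ and $p_Y:Y\to Y'$ with $\pi'p_X=p_Y\pi$ induce a morphism from the spectral sequence of $\pi'$ to that of $\pi$, compatible with composition and with $p_X^*$. If $P=P'$ and $e=e'p_X$, as for a cartesian square with the induced trivialization, this morphism is $\prod_{I_s}p_Y^*$ on $E_1$. In particular, the spectral sequence does not depend on the choice of $\theta$ and $\phi$.
\end{cor}
\begin{proof}
Apply Lemma \ref{approx} with $m=1$, $b=p_Y$ and $z=p_X$, taking $\lambda=1$ for the second claim. The last claim is the case of the identity maps.
\end{proof}

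\begin{thm}\label{mult}
If the indexing is additive, the spectral sequence of Theorem \ref{main} has products $E_r^{p,q,s}\otimes E_r^{p',q',t}\to E_r^{p+p',q+q',s+t}$ such that
$$d_r(xy)=d_r(x)\,y+(-1)^p\,x\,d_r(y).$$
The product on each page induces the one on the next, and these products are compatible with the cup product of $H^{**}(X,R)$.
\end{thm}
\begin{proof}
Take $\pi'=\pi\times\pi$, and let $P'^j$ be a semi-free local model of $\bigoplus_{s+t=j}P^s\otimes P^t$. Under the Eilenberg--Zilber isomorphisms, $e'=e\otimes e$ is a frame with $\Phi'_n=\Phi_n\otimes\Phi_n$ and monodromy $\omega\otimes\omega$. It is unipotent, because $\omega_{s's}\otimes\omega_{t't}$ vanishes unless $s'\geq s$ and $t'\geq t$, and for $s'+t'=s+t$ this forces $(s',t')=(s,t)$.

The shuffle map preserves the skeletal degree and is a map of coalgebras (see \cite[Section 17]{em}; it is a signed sum over lattice paths, and $\Delta$ cuts each path into two). So Lemma \ref{approx} applies with $m=2$ to the shuffle maps of $Y$ and $X$, with $\lambda=1$. It also applies with $m=1$ to the diagonals of $Y$ and $X$. We obtain filtered maps
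$$N\otimes N\xrightarrow{\ \nu\ }N'\xleftarrow{\ \delta\ }N,$$
where $\nu$ induces the isomorphisms $\nabla\otimes1$ on the quotients. Now consider
$$K(q)\otimes K(q')\longrightarrow\Hom(N\otimes N,L(q+q'))\xleftarrow{\ \nu^*\ }\Hom(N',L(q+q'))\xrightarrow{\ \delta^*\ }K(q+q'),$$
where the first map is $f\otimes g\mapsto\mu(f\otimes g)$. This map is a filtered pairing: if $f$ kills $N^{s+1}$ and $g$ kills $N^{t+1}$, then $f\otimes g$ kills $(N\otimes N)^{s+t+1}$. The map $\nu^*$ is an isomorphism on $E_1$, hence on all later pages. The products and the Leibniz rule now follow from Section \ref{filt}.

By the defining property of $\nu$ and $\delta$, the same diagram induces on cohomology the external product followed by restriction to the diagonal of $X$. This is the cup product.
\end{proof}

\begin{rem}
Suppose that $e$ is induced by $pr_A$ as in Remark \ref{dictionary}. Then part 2) of Lemma \ref{approx} applies to $\delta$, with $\lambda$ the diagonal of $M(A)$. So the product on $E_1$ is induced by the diagonal of $M(Y)$ and the components $T^{s+t}\to T^s\otimes T^t$ of the diagonal of $M(A)$. For $A=B\Gm$ this gives $E_1=H^{**}(Y,R)[c]$ and $d_1(c^s)=s\,d_1(c)\,c^{s-1}$, which is the formula used in \cite[Section 7]{tanania} for the map $BGL_n\to BPGL_n$.
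\end{rem}

\end{document}
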